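\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bbT{\mathbb{T}}
\def\s{\mathfrak{s}}
\def\fr{\mathfrak{r}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\cfk}{CFK}
\DeclareMathOperator{\cf}{CF}
\DeclareMathOperator{\cfhat}{\widehat{CF}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\title[Large surgery and cables of the meridian]{A short proof of the large
surgery formula for cables of the meridian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Truong's formula for the knot Floer complex of the
$(n,1)$--cable of the meridian in a large integer surgery. It rests on one
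lemma, which splits each triangle counted by the surgery map into a small
triangle and a disk in the diagram of the original knot. The Ozsv\'ath-Szab\'o
large surgery formula is not assumed, and is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$, and write $S^3_t(K)$ for the result of
$t$--surgery on $K$. The large surgery formula of Ozsv\'ath and Szab\'o
\cite{HFK}, found independently by Rasmussen \cite{rasmussen}, says that for
$t\gg0$ the complex $\cf^\infty(S^3_t(K),\s_m)$ is $\cfk^\infty(S^3,K)$,
filtered by $\max(i,j-m)$.

A knot in $S^3_t(K)$ puts a second filtration on this complex. For the meridian
$\mu$ of $K$, that filtration was found by Hedden \cite{hedden} on $\cfhat$, and
by Hedden, Kim and Livingston \cite{HKL} on $\cf^\infty$. Truong \cite{truong}
extended their results to the $(n,1)$--cable $\mu_n$ of $\mu$, and applied the
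extension to Hom's concordance invariant $a_1$ \cite{hom}. Hedden and Levine
\cite{HL} for $n=1$, and Zhou \cite{zhou} for all $n$, give filtered mapping
cone formulas which cover small surgeries as well.

The purpose of this note is to simplify the proof of Truong's theorem. We work
over $\F=\Z/2\Z$ and orient $\mu_n$ to have linking number $n$ with $K$. As in
\cite{truong}, the cable is defined for $n\geq1$, and its Alexander filtration
in each spin$^c$ structure is a relative $\Z$--filtration, defined up to an
additive constant. We also allow $n=0$, where $\mu_0$ is an unknot.

\begin{theorem}[{\cite[Theorem 1.1]{truong}}]\label{thm:main}
Given $K\subset S^3$ and integers $m$ and $n\geq 0$, there is a $T>0$ with the
following property. For each integer $t>T$ there is an isomorphism of graded
chain complexes over $\F[U,U^{-1}]$
\[
\cfk^\infty(S^3_t(K),\mu_n,\s_m)\;\cong\;\cfk^\infty(S^3,K)[\epsilon],
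\qquad \epsilon=\frac{(2m-t)^2-t}{4t},
\]
which carries the $\Z\oplus\Z$--filtration of the left side onto the filtration
\begin{equation}\label{eq:F}
\cF([y,i,j])=\big[\max(i,\,j-m),\ \max(i,\,j-m-n)\big].
\end{equation}
\end{theorem}

Here $[\epsilon]$ raises gradings by $\epsilon$. With $k=j-m-i$, the right side
of \eqref{eq:F} is $[i,i]$ for $k\leq0$, is $[j-m,j-m-k]$ for $0<k<n$, and is
$[j-m,j-m-n]$ for $k\geq n$. This is the form given in \cite{truong}. Writing
$C\{\cdots\}$ for the subquotient of $\cfk^\infty(S^3,K)$ cut out by the
indicated conditions, we get the hat version.

\begin{corollary}[{\cite[Corollary 1.2]{truong}}]\label{cor:hat}
For $t>T$, the complex $\cfhat(S^3_t(K),\s_m)$ with the filtration induced by
$\mu_n$ is isomorphic to
\[
0\subseteq C\{i\leq -n,\,j=m\}\subseteq\cdots\subseteq C\{i\leq-1,\,j=m\}
\subseteq C\{\max(i,j-m)=0\}.
\]
\end{corollary}

The proof in \cite{truong} starts from the large surgery formula, in which a
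triangle-counting map $\Phi_m$ is inverted by means of an energy filtration. It
then finds the Alexander gradings by constructing Whitney disks in the surgered
diagram, following \cite{hedden}, and examining their boundaries in six cases.
The arguments of \cite{HL,zhou} go through formulas for the Alexander grading
shifts of polygons in terms of periodic domains. They also give the absolute
rational Alexander grading, which we do not discuss.

We replace these steps by one decomposition of domains, Lemma~\ref{lem:split}.
It shows that the Alexander grading of a generator can be read from its small
triangle. It also shows that $\Phi_m$ is the identity plus a nilpotent map which
increases neither $i$ nor $j$. Thus $\Phi_m$ is invertible, and both $\Phi_m$
and its inverse respect every filtration that is a nondecreasing function of $i$
and $j$, in particular \eqref{eq:F}. No disks are constructed, no area form is
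chosen, and there are no cases.

The winding diagram, the map $\Phi_m$ and the idea that small triangles give its
leading term are due to Ozsv\'ath and Szab\'o \cite[Section 4]{HFK}.
Lemma~\ref{lem:split} is an instance of their description of spin$^c$ equivalent
triangles \cite[Section 8]{HF}, and we prove it directly. The basepoint which
encodes $\mu_n$ is due to Hedden for $n=1$ and to Truong in general. Our
contribution is the deduction of the whole theorem from that lemma.

\section{The filtration induced by a cable of the meridian}

We first recall the diagram used in \cite{HFK,truong}, in coordinates. Let
$(\Sigma,\alpha,\gamma,w,z)$ be a Heegaard diagram for $K$ of genus $g>2$, in
which $\gamma_g$ is a meridian with $w$ and $z$ on its two sides, and $\gamma_g$
meets the $\alpha$ curves in just one point, on $\alpha_g$. The generators of
$\cfk^\infty(S^3,K)$ are the triples $[y,i,j]$ with
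$y\in\bbT_\alpha\cap\bbT_\gamma$ and $j-i=A(y)$, where the Alexander grading
satisfies
\begin{equation}\label{eq:A}
A(y)-A(y')=n_z(\phi)-n_w(\phi)\qquad\text{for }\phi\in\pi_2(y,y').
\end{equation}
Since this is a diagram for $S^3$, each $\pi_2(y,y')$ is nonempty, and a domain
whose boundary is a sum of whole $\alpha$ and $\gamma$ curves is a multiple of
$[\Sigma]$.

Choose disjoint annular neighborhoods $N_1,\dots,N_g$ of
$\gamma_1,\dots,\gamma_g$, so thin that every component of
$\Sigma\setminus(\alpha\cup\gamma)$ has a point outside them. For $r<g$, let
$\beta_r\subset N_r$ be a small translate of $\gamma_r$ meeting it twice, and
let $P_r$ be the difference of the two resulting bigons, so that
$\partial P_r=\beta_r-\gamma_r$. To get $\beta_g$, take a fixed longitude of $K$
which meets $\gamma_g$ once and misses $N_1,\dots,N_{g-1}$, and twist it inside
$N_g$ until its framing is $t$, with about half of the twists on each side of
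$\gamma_g$. Then $(\Sigma,\alpha,\beta)$ is a diagram for $S^3_t(K)$. Let
$\theta\in\bbT_\beta\cap\bbT_\gamma$ be the top generator.

The winding region $N_g$ has coordinates $(u,v)\in[-R,R]\times\R/\Z$, with
$R=t/2+O(1)$, in which
\[
\alpha_g=\{v=0\},\qquad \beta_g=\{v=u+\tfrac12\},\qquad \gamma_g=\{u=0\}.
\]
For $t$ large we have $R>n+1$, and we place the basepoints at
\[
z=(-\tfrac18,-\tfrac18),\qquad w=(\tfrac18,-\tfrac18),\qquad z_n=w+(n,0).
\]
The horizontal segment from $z$ to $w$ crosses only $\gamma_g$, and the one from
$w$ to $z_n$ crosses only $\beta_g$.

As Truong observed, $(\Sigma,\alpha,\beta,w,z_n)$ represents $\mu_n$. Indeed,
its knot runs from $w$ to $z_n$ along the arc $w+(s,s)$, $0\leq s\leq n$, which
misses $\beta$, and returns along the horizontal segment, pushed into the
$\alpha$--handlebody. This is a right-handed helix making $n$ turns around a
short piece of $K$, closed up on the side away from $K$, which is the
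$(n,1)$--cable of $\mu$.

Every $y\in\bbT_\alpha\cap\bbT_\gamma$ contains the point $(0,0)$. Replacing it
by $(l-\frac12,0)\in N_g$, where $l\in\Z$, and moving the other coordinates to
the nearest points of $\alpha\cap\beta$, gives
$x_{y,l}\in\bbT_\alpha\cap\bbT_\beta$. The \emph{small triangle}
$\psi_{y,l}\in\pi_2(x_{y,l},\theta,y)$ consists of a corner of one bigon in each
$N_r$, $r<g$, together with the image in $N_g$ of the planar triangle with
vertices $(l-\frac12,0)$, $(0,\frac12-l)$ and $(0,0)$. Write $a^+=\max(a,0)$.
Counting lifts of the basepoints, as in Figure~\ref{fig:triangle}, gives
\begin{equation}\label{eq:small}
n_z(\psi_{y,l})=(-l)^+,\qquad n_w(\psi_{y,l})=l^+,\qquad
n_{z_n}(\psi_{y,l})=(l-n)^+.
\end{equation}

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.35]
\fill[gray!18] (0,0)--(2.5,0)--(0,-2.5)--cycle;
\draw[red,thick] (-.8,0)--(3.7,0) node[right]{$\alpha_g$};
\draw[orange,thick] (0,-2.9)--(0,.4) node[above]{$\gamma_g$};
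\draw[blue,thick] (-.4,-2.9)--(2.9,.4) node[above]{$\beta_g$};
\foreach \b in {0,1,2}{
  \fill (-.125,-.125-\b) circle (.8pt);
  \foreach \a in {0,1,2,3}{\fill (\a+.125,-.125-\b) circle (.8pt);}
}
\node at (-.27,-.3) {\small $z$};
\node at (.27,-.3) {\small $w$};
\node at (1.2,-.33) {\small $z_1$};
\node at (1.9,-.25) {\small $z_2$};
\node at (3.2,-.33) {\small $z_3$};
\node at (.17,-2.62) {\small $\theta$};
\end{tikzpicture}
\caption{The small triangle for $l=3$ in the universal cover of $N_g$. Each
column of dots consists of lifts of one basepoint.}
\label{fig:triangle}
\end{figure}

The triple $(\Sigma,\alpha,\beta,\gamma,w)$ describes the two-handle cobordism
from $S^3_t(K)$ to $S^3$. Its spin$^c$ structures $\fr_k$ are labeled by
$\langle c_1(\fr_k),[S]\rangle+t=2k$, where $S$ is a capped-off Seifert surface.
The restriction $\s_k$ of $\fr_k$ to $S^3_t(K)$ determines, and is determined
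by, $k$ modulo $t$. We use the following standard facts about triangles; see
\cite[Sections 2.3 and 4]{HFK}, \cite[Sections 8 and 9]{HF} and
\cite[Theorem 7.1]{four}.

\begin{enumerate}
\item[(a)] A class $\psi\in\pi_2(x,\theta,y)$ represents $\fr_m$ if and only if
$n_w(\psi)-n_z(\psi)=A(y)-m$.
\item[(b)] Summing over the classes $\psi\in\pi_2(x,\theta,y)$ of Maslov index
zero which represent $\fr_m$ defines a $U$--equivariant chain map
\begin{gather*}
\Phi_m\colon\cf^\infty(S^3_t(K),\s_m)\to\cfk^\infty(S^3,K),\\
\Phi_m[x,k]=\sum_{y,\psi}\#\mathcal M(\psi)\,[y,\ k-n_w(\psi),\ k+m-n_z(\psi)].
\end{gather*}
Each such class changes the grading by $(c_1(\fr_m)^2+1)/4=-\epsilon$.
\item[(c)] The domain $\cD(\psi)$ of a class with a holomorphic representative
is nonnegative. A small triangle has index zero and, by the Riemann mapping
theorem, $\#\mathcal M=1$.
\end{enumerate}

Set $x_y=x_{y,l}$ and $\psi_y=\psi_{y,l}$ for $l=A(y)-m$. By (a) and
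\eqref{eq:small}, $\psi_y$ represents $\fr_m$. As in \cite{HFK}, for large $t$
\emph{the generators representing $\s_m$ are exactly the $x_y$}. To recall why,
note that $x_{y,l}$ represents $\s_{A(y)-l}$. Since $|l|\leq t/2+O(1)$, this is
$\s_m$ only when $l=A(y)-m$. The remaining generators have no coordinate in
$N_g$ and form a finite set independent of $t$. Each is joined to $x_{y,0}$ by a
cycle in $\alpha\cup\beta$ which depends on $t$ only in that it follows one half
of the spiral. This cycle is homologous to $(\pm t/2+O(1))[\mu]$, so the
generator represents $\s_k$ with $k=\pm t/2+O(1)$, and $\s_k\neq\s_m$. We choose
$T$ so that this description of the generators, and the inequality $R>n+1$, hold
for all $t>T$.

\begin{lemma}\label{lem:split}
If $\psi\in\pi_2(x_y,\theta,y')$ represents $\fr_m$, then
\begin{equation}\label{eq:split}
\cD(\psi)=\cD(\psi_y)+\cD(\phi)+\sum_{r<g}c_rP_r
\end{equation}
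for some $\phi\in\pi_2(y,y')$ and some integers $c_r$.
\end{lemma}

\begin{proof}
Take any $\phi\in\pi_2(y,y')$. The domain $P=\cD(\psi)-\cD(\psi_y)-\cD(\phi)$
has no corners, so $\partial P$ is a sum of whole curves. By (a) and
\eqref{eq:A}, $n_w(P)=n_z(P)$, so $\gamma_g$ does not occur in $\partial P$. In
$H_1(S^3\setminus K)\cong\Z$, the curve $\beta_g$ represents $t[\mu]\neq0$,
while the $\alpha$ curves and the $\beta_r,\gamma_r$ with $r<g$ represent zero.
Hence $\beta_g$ does not occur either. After subtracting multiples of the $P_r$,
only $\alpha$ and $\gamma$ curves occur. What remains is therefore a multiple of
$[\Sigma]$, which we absorb into $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keeping only the small triangles in $\Phi_m$ gives a map
\[
e[x_y,k]=[y,\ k-n_w(\psi_y),\ k+m-n_z(\psi_y)],
\]
which has degree $-\epsilon$ and is a bijection on generators. We show that $e$
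carries the filtration of $\mu_n$ onto $\cF$, and then that $\Phi_me^{-1}$ is
an $\cF$--filtered bijection with $\cF$--filtered inverse.

\emph{The filtration.} Put $\delta=n_{z_n}-n_w$. The points $w$ and $z_n$ lie in
the same component of $\Sigma\setminus(\alpha\cup\gamma)$ and off the bigons, so
\eqref{eq:split} gives $\delta(\psi)=\delta(\psi_y)$. For any
$\xi\in\pi_2(x_y,x_{y'})$ the triangle $\psi=\xi*\psi_{y'}$ represents $\fr_m$,
since $n_w(\xi)=n_z(\xi)$. Hence
\[
\delta(\xi)=\delta(\psi_y)-\delta(\psi_{y'}).
\]
This is the defining relation of the Alexander grading of $\mu_n$, so we may
take the grading of $x_y$ to be $\delta(\psi_y)$. Now let $e[x_y,k]=[y,i,j]$, so
that $l=A(y)-m=j-m-i$. By \eqref{eq:small}, the two filtration levels of
$[x_y,k]$ are
\begin{align*}
k&=i+l^+=\max(i,\,j-m),\\
k+\delta(\psi_y)&=i+(l-n)^+=\max(i,\,j-m-n).
\end{align*}

\emph{The isomorphism.} Suppose that $\psi\in\pi_2(x_y,\theta,y')$ contributes
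to $\Phi_m$, so that $\cD(\psi)\geq0$, and write it as in \eqref{eq:split}.
Outside $N_1\cup\dots\cup N_g$ the domains $\cD(\phi)$ and $\cD(\psi)$ agree.
Every component of $\Sigma\setminus(\alpha\cup\gamma)$ has a point there, so
$\cD(\phi)\geq0$. If $\cD(\phi)=0$, then all $c_r$ vanish, because $P_r$ takes
both signs off the support of $\psi_y$; thus $\psi=\psi_y$. It follows from (c)
that
\[
\Phi_m e^{-1}=\id+L,
\]
where $L$ preserves the grading and sends $[y,i,j]$ to a sum of terms
\[
[y',\ i-n_w(\phi),\ j-n_z(\phi)],\qquad
\phi\in\pi_2(y,y'),\quad \cD(\phi)\geq0,\quad\cD(\phi)\neq0.
\]
No sequence of such steps returns to the generator it started from: the domains
would add up to a positive multiple of $[\Sigma]$ with $n_w=0$. Each grading
contains at most $|\bbT_\alpha\cap\bbT_\gamma|$ generators, so $L$ is nilpotent
and $\id+L$ has inverse $\id+L+L^2+\cdots$. Finally, $L$ increases neither $i$
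nor $j$, and both coordinates of $\cF$ are nondecreasing in $i$ and $j$. Hence
$\id+L$ and its inverse are $\cF$--filtered, and the chain map
$\Phi_m=(\id+L)e$ is the required isomorphism.
\end{proof}

\section{The hat complex and long cables}

We end with two consequences, which underlie the application to $a_1(K)$ in
\cite[Section 3]{truong}.

\begin{proof}[Proof of Corollary~\ref{cor:hat}]
The hat complex is the subquotient on which the first filtration equals zero. By
Theorem~\ref{thm:main} this is $C\{\max(i,j-m)=0\}$, and there the second
coordinate of $\cF$ equals $\max(i,-n)$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Section 2]{truong}}]
Suppose that $m+n$ is at least the Seifert genus $g(K)$. Then for $t>T$ the
complex $\cfk^\infty(S^3_t(K),\mu_n,\s_m)$ is filtered chain homotopy equivalent
to $\cfk^\infty(S^3,K)[\epsilon]$ with the filtration $[\max(i,j-m),\ i]$.
\end{proposition}

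\begin{proof}
Up to $\Z\oplus\Z$--filtered chain homotopy equivalence, $\cfk^\infty(S^3,K)$
may be replaced by its reduced complex, on which $|j-i|\leq g(K)$ by the
adjunction inequality \cite[Theorem 5.1]{HFK}. The maps and homotopies involved
respect any filtration that is nondecreasing in $i$ and $j$. On the reduced
complex $j-m-n\leq i$, so the second coordinate of $\cF$ is $i$.
\end{proof}

\end{document}
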